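\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Bo}{\mathrm{Bo}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Range of validity of the $3/2$ burst law in fiber bundles with a lower cutoff of strength disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $d$-dimensional fiber bundles with a lower cutoff of fiber strength, in which a broken fiber passes on its load as $r^{-\gamma}$. Simulations [Phys.\ Rev.\ E {\bf 74}, 035104(R) (2006)] suggested that for every $\gamma$ the burst size distribution becomes a power law of exponent $3/2$ at a critical cutoff. We prove that for large bundles this is true if and only if $\gamma\le d$. In that range, the marginal case included, the distribution converges exactly to the mean field one. For $\gamma>d$ every positive cutoff makes the bundle brittle: the number of fibers broken before collapse has an exponential tail, uniformly in the system size. The bursts then become independent, their number geometric, and their size distribution exponentially decaying. The exponent $3/2$ is recovered on a finite window of sizes, which grows without bound as $\gamma\downarrow d$.
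\end{abstract}
\maketitle

A heterogeneous solid under increasing load emits acoustic bursts with broadly distributed sizes \cite{petri,garci}. A change of this distribution near the critical load would be a valuable warning of collapse. Before relying on such a signal, one needs to know whether it persists in large samples, and whether it depends on how far a local rupture transmits its load.

Fiber bundle models allow these questions to be posed precisely \cite{rmp}. Under global load sharing (GLS), the burst exponent is $5/2$ \cite{hh}. It crosses over to $3/2$ when the lower cutoff of the thresholds approaches a critical value \cite{ph,phh}. Raischel, Kun and Herrmann \cite{rkh} simulated the model of Hidalgo {\it et al.}\ \cite{hidalgo}, with load transfer $r^{-\gamma}$, on a square lattice of side $257$. They reported a positive critical cutoff and the same crossover at every $\gamma$, while noting poor statistics for large bursts at short range. Other work points in a different direction. The nearest neighbor chain without cutoff has no power law of burst sizes \cite{kloster}, and exponential distributions are seen in simulations of local load sharing \cite{roybiswas}. Simulations of chains with a cutoff show a strength that exceeds the cutoff by $O(1/N)$ \cite{ph,roy}, and brittle failure of large systems when $\gamma$ is above about $1.4$ \cite{roy}. Scaling arguments indicate that crack nucleation prevails in large systems \cite{shekhawat,biswas}. For power law transfer these findings are numerical or heuristic, and we know of no proof of the burst statistics at any $\gamma>0$.

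Here we decide the question for all finite $\gamma$ and in every dimension. We prove the crossover for $\gamma\le d$. For $\gamma>d$ we disprove it as an asymptotic law, and we derive the limit law that replaces it. The idea that a critical crack controls the failure is classical \cite{harlow}. The difficulty is that the loads depend on the whole history, and a new failure can shield a fiber from later transfers. Our main tool is a deterministic estimate which shows that a large crack cannot be arrested, whatever its history.

The fibers occupy the periodic lattice $(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$, $N=L^d$ and Euclidean distance $|x-y|$. The thresholds $\theta_x$ are independent and uniform on $[b,1]$, with distribution function $P(\sigma)=(\sigma-b)/(1-b)$. The cutoff $b$ is called $\varepsilon_L$ in Ref.~\cite{rkh}. All loads start at $b$. An intact fiber is {\it overloaded} if its load has reached its threshold. In step $t$ the set $B_t$ of all overloaded fibers breaks, leaving the intact set $I_t$. A fiber $x$ that breaks in step $t_x$ with load $u(x)$ gives each $y\in I_{t_x}$ the fraction
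\begin{equation}
p(x,y)=\frac{J(x-y)}{Z_x},\qquad J(x)=|x|^{-\gamma},\qquad Z_x=\sum_{y\in I_{t_x}}J(x-y)
\end{equation}
of that load. We set $p(x,y)=0$ for other $y$, $J(0)=0$, and $Z=\sum_xJ(x)$.

A state is {\it stable} if some fibers are intact and none is overloaded. The loads of all intact fibers are then raised equally until one fiber, the {\it seed}, becomes overloaded. The {\it level} $f$ is $b$ plus the sum of these raises. Parallel updating and equal raises are customary conventions, which Ref.~\cite{rkh} does not spell out. A burst lasts from the seed to the next stable state, and it is {\it fatal} if it breaks all remaining fibers. Let $n_c$ be the number of fibers broken before the fatal burst, and $\sigma_c$ the total load divided by $N$ when that burst starts. If $\mathcal N(\Delta)$ counts the non-fatal bursts of $\Delta$ fibers, the normalized histogram over samples is
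\begin{equation}
D_L(\Delta)=\langle\mathcal N(\Delta)\rangle\Big/\sum_{\Delta'}\langle\mathcal N(\Delta')\rangle .
\end{equation}

The dynamics only compares thresholds with loads. Hence, given the history up to a load transfer, the thresholds of the intact fibers are independent, and each is uniform between the previous load $\ell$ of the fiber and $1$. Fibers that receive increments $w$ therefore become overloaded independently, with probabilities
\begin{equation}\label{hazard}
\min\{1,\,w/(1-\ell)\}.
\end{equation}
For $\gamma>d$ we also use the {\it single burst on} $\mathbb Z^d$, in which all loads equal $b$, the origin is broken, and no raise follows. By Eq.~(\ref{hazard}) each of its steps is almost surely finite. Let $q(\Delta)$ be the probability that it stops at size $\Delta$, and let $\omega=1-\sum_\Delta q(\Delta)$.

For comparison we recall the GLS case. A failure at load $\sigma$ triggers on average $m(\sigma)=\sigma/(1-\sigma)$ further failures. Load and level are related by
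\begin{equation}
f=h(\sigma)=\sigma-H(\sigma),\qquad H(\sigma)=\int_b^\sigma m(s)\,ds ,
\end{equation}
up to the maximum $f_c=h(1/2)$. The total size of a branching process with Poisson offspring of mean $m$ has the Borel law \cite{dwass}
\begin{equation}
\Bo_m(\Delta)=\frac{(m\Delta)^{\Delta-1}e^{-m\Delta}}{\Delta!},\qquad \Bo_1(\Delta)\sim\frac{\Delta^{-3/2}}{\sqrt{2\pi}},
\end{equation}
which sums to one for $m\le1$. For $b<1/2$ the GLS burst distribution is \cite{hh,phh}
\begin{equation}\label{gls}
D^{GLS}(\Delta)=\frac1{f_c-b}\int_b^{1/2}[1-m(\sigma)]\,\Bo_{m(\sigma)}(\Delta)\,d\sigma .
\end{equation}
It decays as $\Delta^{-5/2}$ at fixed $b$ and tends to $\Bo_1(\Delta)$ as $b\uparrow1/2$. This is the crossover in question.

We begin with the macroscopic response for short range interaction. Put $\alpha=\gamma-d$ and $\kappa=2\max(1,\alpha)$. In Theorem 1 and Lemma 1, the positive constants $c,C,c_i,C_i$ depend only on $d$ and $\gamma$.

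\medskip\noindent{\bf Theorem 1.} {\it Let $\gamma>d$ and $0<b<1$. For all $L$ and $n$,
\begin{equation}\label{tail}
\Pr(n_c\ge n)\le e^{-\nu n},\qquad \nu=\exp[-\exp(Cb^{-\kappa})].
\end{equation}
Likewise $\sum_{\Delta\ge n}q(\Delta)\le e^{-\nu n}$, and in particular $\omega>0$.}
\medskip

Thus the mean damage before collapse is at most $1/\nu$, however large the bundle. Even a vanishing cutoff $b\ge(2C/\ln\ln N)^{1/\kappa}$ gives $\langle n_c\rangle\le e^{\sqrt{\ln N}}$. The cutoff above which the broken fraction $n_c/N$ is negligible therefore tends to zero as $N\to\infty$. The proof rests on the following fact, which holds for any thresholds in $[b,1]$.

\medskip\noindent{\bf Lemma 1.} {\it Let $\gamma>d$ and $b>0$. In any stable state reached on the torus, or reached on $\mathbb Z^d$ after finitely many failures, every site is within distance $\exp(Cb^{-\kappa})$ of an intact fiber.}
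\medskip

The load of a broken region has to leave it. It cannot do so by short hops alone, because heavy traffic overloads all nearby fibers and lengthens the next hop. Long hops, in turn, deposit a fixed amount on the nearest intact fiber for each doubling of the distance.

{\it Proof.} Let $T$ be the number of steps performed, $I=I_T$, and $S$ the broken set. Put $I_{T+1}=I$. For $y\in I$ let $u(y)$ be the present load. Give each $x\in S$ the length $\lambda_x=Z_x^{-1/\alpha}$. There is a $C_0$ with $\sum_{|y|\ge r}J(y)\le C_0r^{-\alpha}$ for all $r>0$ and all $L$. Hence
\begin{equation}\label{hop}
\sum_{y:\,|y-x|\ge r}p(x,y)\le C_0(\lambda_x/r)^\alpha,\qquad \lambda_x\ge c_0\,\dist(x,I_{t_x}).
\end{equation}
If $e(y)\ge b$ is the external load received by $y$, then
\begin{equation}\label{balance}
u(y)=e(y)+\sum_{x\in S}u(x)p(x,y).
\end{equation}
A fiber of $I_{t+1}$ was not overloaded after step $t$, so
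\begin{equation}\label{survive}
\sum_{x:\,t_x\le t}u(x)\lambda_x^\alpha J(x-y)\le1\qquad(y\in I_{t+1},\ t\le T).
\end{equation}

Let a site $x_0$ be at distance $\rho$ from $I$, and let $y_0\in I$ attain this distance. Fix a scale $s$ with $\sqrt d\le s\le\rho$. On a shortest segment from $y_0$ to $x_0$ take the point at distance $s$ from $y_0$, and let $z$ be a site nearest to it. Then $\dist(z,I)\ge s/2$ and $|z-y_0|\le3s/2$. The function $\phi(y)=\max(0,1-2|y-z|/s)$ vanishes on $I$, and $\sum_y\phi(y)\ge cs^d$. Multiplying Eq.~(\ref{balance}) by $\phi(y)$ and summing gives
\[
cbs^d\le\sum_{x\in S}u(x)\sum_yp(x,y)[\phi(x)-\phi(y)].
\]
Only sites with $\phi(x)>0$ contribute positively, and they lie within $2s$ of $y_0$. Put $\beta=\min(1,\alpha)/2$. Then $\phi(x)-\phi(y)\le(2|x-y|/s)^\beta$. Since $\beta<\alpha$, Eq.~(\ref{hop}) gives $\sum_yp(x,y)|x-y|^\beta\le C\lambda_x^\beta$. With $\psi(x)=e^{-|x-y_0|/s}$ we obtain
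\begin{equation}\label{X}
X:=\sum_{x\in S}u(x)(\lambda_x/s)^\beta\psi(x)\ge c_1bs^d .
\end{equation}
Take a large $\Gamma\ge1$ and a small $\delta\le1/\Gamma$. Split the finite sum as $X=X_1+X_2+X_3$ according to the following three cases.

(1) {\it Long hops:} $\lambda_x>\delta s$. Clearly
\[
X_1\le\delta^{\beta-\alpha}s^{-\alpha}V_s,\qquad V_s:=\sum_{x\in S}u(x)\lambda_x^\alpha\psi(x).
\]

(2) {\it Short hops with a survivor nearby:} $\lambda_x\le\delta s$ and $\dist(x,I_{t_x+1})\le\Gamma\lambda_x$. Let $\lambda\le\delta s$ be an integer power of two, and let $S_\lambda$ consist of those $x$ of this case with $\lambda\le\lambda_x<2\lambda$. Consider the members of $S_\lambda$ within distance $\lambda$ of a site $v$, and pick one that broke last, in step $t$ say. It has a fiber $y\in I_{t+1}$ within $2\Gamma\lambda$. This $y$ is within $4\Gamma\lambda$ of all the members considered, so Eq.~(\ref{survive}) gives
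\[
\sum_{x\in S_\lambda,\ |x-v|\le\lambda}u(x)\le(4\Gamma)^\gamma\lambda^d .
\]
Multiply by $\psi(v)$ and sum over $v$. Each $x$ is counted for at least $c\lambda^d$ sites $v$, and these have $\psi(v)\ge e^{-1}\psi(x)$. As $\sum_v\psi(v)\le Cs^d$, we get $\sum_{x\in S_\lambda}u(x)\psi(x)\le C\Gamma^\gamma s^d$. The geometric sum over $\lambda$ yields
\[
X_2\le C\Gamma^\gamma\delta^\beta s^d .
\]

(3) {\it Short hops with no survivor nearby:} $\lambda_x\le\delta s$ and $\dist(x,I_{t_x+1})>\Gamma\lambda_x$. For large $\Gamma$, Eq.~(\ref{hop}) shows that at least half of $u(x)$ goes to fibers $y$ with $|y-x|<\Gamma\lambda_x/2$. Each such $y$ breaks in step $t_x+1$ and has $\dist(y,I_{t_y})\ge\Gamma\lambda_x/2$. Therefore $\lambda_y\ge c_0\Gamma\lambda_x/2$. Also $\psi(x)\le2\psi(y)$. It follows that
\[
u(x)\lambda_x^\beta\psi(x)\le4\Big(\frac2{c_0\Gamma}\Big)^{\beta}\sum_{y\in S}u(x)p(x,y)\lambda_y^\beta\psi(y).
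\]
Sum over $x$ and use $\sum_xu(x)p(x,y)\le u(y)$. This gives $X_3\le4(2/c_0\Gamma)^\beta X$. We fix $\Gamma=\Gamma(d,\gamma)$ so large that $X_3\le X/2$.

Now choose $\delta^\beta=c_2b$, with $c_2$ so small that $\delta\le1/\Gamma$ and $X_2\le c_1bs^d/4$. By Eq.~(\ref{X}), $X_1\ge c_1bs^d/4$. Since $\alpha/\beta=\kappa$, this means $V_s\ge cb^\kappa s^\gamma$. Finally, sum over the powers of two $s\in[\sqrt d,\rho]$. We have $\sum_ss^{-\gamma}e^{-r/s}\le Cr^{-\gamma}$, so Eq.~(\ref{survive}) at $y_0$ gives
\[
cb^\kappa(\log_2\rho-C)\le\sum_ss^{-\gamma}V_s\le C\sum_{x\in S}u(x)\lambda_x^\alpha J(x-y_0)\le C .
\]
This is the asserted bound on $\rho$. \hfill$\square$

\medskip
{\it Proof of Theorem 1.} Let $R$ be the bound of Lemma 1, rounded up to an integer. Call a completely broken closed ball of radius $R$ a {\it hole}. No stable state contains a hole.

Every $x\in B_t$ has $u(x)\ge b$ and $Z_x\le C_0$. It therefore gives at least $\xi=bR^{-\gamma}/C_0<1$ to each intact fiber within distance $R$. By Eq.~(\ref{hazard}), all these fibers become overloaded with conditional probability at least $\xi^{(2R+1)^d}$. A greedy choice provides at least $|B_t|/(4R+1)^d$ sites of $B_t$ with disjoint balls, and for these the events are conditionally independent.

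Let $E_t$ be the event that the broken and the overloaded fibers after step $t$ together contain no hole. Given the history up to the transfer of step $t$, its probability is at most $e^{-\nu_0|B_t|}$, where
\[
\nu_0=\xi^{(2R+1)^d}(4R+1)^{-d}\ge\exp[-\exp(Cb^{-\kappa})]=\nu .
\]
Consequently
\[
W_t=e^{\nu(|B_1|+\dots+|B_t|)}\,\mathbf 1_{E_1\cap\dots\cap E_t}
\]
is a nonnegative supermartingale with $W_0=1$; we keep it at zero after collapse. If the state after step $t$ is stable, then $E_1,\dots,E_t$ all hold. A stable state with at least $n$ broken fibers thus requires $\sup_tW_t\ge e^{\nu n}$. By the maximal inequality this has probability at most $e^{-\nu n}$. The same argument applies on $\mathbb Z^d$, and there $n=1$ gives $\omega\ge1-e^{-\nu}$. \hfill$\square$
\medskip

We turn to the bursts, starting with long range interaction.

\medskip\noindent{\bf Theorem 2.} {\it Let $0\le\gamma\le d$ and $0\le b<1/2$. As $L\to\infty$, the mean number of bursts per fiber tends to $(f_c-b)/(1-b)$, and $D_L(\Delta)\to D^{GLS}(\Delta)$ for every $\Delta$.}

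\medskip\noindent{\bf Lemma 2.} {\it Consider a sequence of stable states in which the loads of the intact fibers converge uniformly to $\sigma<1$, and $\inf_x\sum_{y\ \mathrm{intact}}J(x-y)\to\infty$. Let the thresholds be independent and uniform above the loads. If one fiber is broken, the probability of a non-fatal burst of size $\Delta$ tends to $\Bo_{m(\sigma)}(\Delta)$.}
\medskip

{\it Proof.} As long as at most $\Delta$ further fibers have broken, all $Z_x$ diverge. All increments are then $o(1)$, and all breaking loads are $\sigma+o(1)$. By Eq.~(\ref{hazard}), a step of $k$ failures overloads fibers independently, with probabilities that are uniformly $o(1)$ and sum to $km(\sigma)+o(1)$. The size of the next step is therefore asymptotically Poisson with mean $km(\sigma)$, as in the branching process. \hfill$\square$

\medskip
{\it Proof of Theorem 2.} Put $K=J/Z$. The sum $\sum K^2$ is $O(L^{\gamma-d})$ for $\gamma<d$ and $O(\ln^{-2}L)$ for $\gamma=d$. By Hoeffding's inequality \cite{hoeffding}, a sum of independent indicators with weights $K$ deviates from its mean by more than $\delta$ with probability at most $2\exp(-2\delta^2/\sum K^2)=o(1/N)$. A union bound over sites and over a finite grid of $\sigma$ gives a sequence $\epsilon=\epsilon(L)\to0$ such that, with probability tending to one,
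\begin{equation}\label{G}
\Big|\sum_{x:\,\theta_x\le\sigma}K(x-y)-P(\sigma)\Big|\le\epsilon\qquad\text{for all }y,\sigma .
\end{equation}
Since $K\le1/Z\to0$, this remains true if one threshold is replaced by $1$. Integration by parts gives, for nonnegative nondecreasing $\varphi$,
\begin{equation}\label{parts}
\Big|\sum_{x:\,\theta_x\le\sigma}K(x-y)\varphi(\theta_x)-\int_b^\sigma\varphi\,dP\Big|\le2\epsilon\varphi(\sigma),
\end{equation}
and the same with $\theta_x<\sigma$. We first draw deterministic consequences of Eq.~(\ref{G}) for large $L$.

{\it The loads stay uniform below $f_c$.} An intact fiber carries
\begin{equation}\label{load}
\ell(y)=f+\sum_{x\ \mathrm{broken}}K(x-y)g_x,\qquad g_x=u(x)Z/Z_x .
\end{equation}
Let $f_j$ and $a_j$ be the level and the smallest intact load at the start of burst $j$. Let $A$ be the largest load carried so far by any fiber. Fix $\sigma_1\in(b,1/2)$, and put $m_1=m(\sigma_1/2+1/4)<1$ and $\eta(\sigma)=\Lambda\epsilon e^{\Lambda\sigma}$, with a constant $\Lambda\ge1$ chosen below. We claim that
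\begin{equation}\label{spread}
A\le a_j+\eta(a_j)\quad\text{throughout every burst with }a_j\le\sigma_1 .
\end{equation}
This holds at the start of the first burst. It passes from the end of one burst to the start of the next, because raises are equal and both $a_j$ and $\eta$ increase.

Suppose it holds up to some step of burst $j$. A fiber $x$ broken in burst $i\le j$, this step included, satisfies $a_i\le\theta_x\le u(x)\le a_i+\eta(a_i)$. When it broke, the broken set contained $\{\theta<a_i\}$ and was contained in $\{\theta\le a_i+\eta(a_i)\}$. By Eq.~(\ref{G}),
\begin{equation}\label{g}
|g_x-g(\theta_x)|\le C\eta(\theta_x),\qquad g(\sigma)=\frac{\sigma}{1-P(\sigma)},
\end{equation}
with an absolute constant $C$. Note that $g\,dP=m\,d\sigma$. Insert Eq.~(\ref{g}) into Eq.~(\ref{load}) and apply Eq.~(\ref{parts}), with $A$ taken before the step. We find
\begin{equation}\label{two}
\text{every load after the step}\le f_j+H(A)+E,\qquad a_j\ge f_j+H(a_j)-E .
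\end{equation}
The second inequality uses that all fibers with $\theta<a_j$ are broken at the start of the burst. For small $\epsilon$ we have $\eta(A)\le2\eta(a_j)$, so the error obeys
\[
E\le C\Big[\epsilon+\int_b^A\eta\,d\sigma+\epsilon\eta(A)\Big]\le\frac{C_1}\Lambda\eta(a_j)
\]
with an absolute $C_1\ge1$. By Eq.~(\ref{two}), the new loads exceed $a_j$ by at most $(m_1+2C_1/\Lambda)\eta(a_j)$. The choice $\Lambda=2C_1/(1-m_1)$ completes the induction.

By Eqs.~(\ref{G}) and (\ref{spread}) these bursts are non-fatal, and Eq.~(\ref{two}) gives $f_j=h(a_j)+O(\epsilon)$. By Eq.~(\ref{G}), every subinterval of $[b,1]$ of length $3\epsilon$ contains a threshold. Hence $a_1=b+O(\epsilon)$ and $a_{j+1}=a_j+O(\epsilon)$. Now let $b<f<f_c$, let $\sigma<1/2$ solve $h(\sigma)=f$, and take $\sigma_1>\sigma$. Since $h'$ is bounded away from zero on $[b,\sigma_1]$, the bundle passes level $f$ with all loads equal to $\sigma+O(\epsilon)$. Moreover $\sum_{y\ \mathrm{intact}}J(x-y)\ge Z/3$ for all $x$. Lemma 2 thus applies at this level.

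{\it No stable state exists above $f_c$.} Every broken fiber satisfies
\[
g_x\ge\frac{\theta_x}{1-P(\min\{\theta_x,\sigma_1\})}-O(\epsilon).
\]
For bursts with $a_i\le\sigma_1$ this follows from Eq.~(\ref{g}). For later bursts it follows from $u(x)\ge\theta_x$ and $Z_x/Z\le1-P(\sigma_1)+\epsilon$. In a stable state with smallest load $a$, all fibers with $\theta<a$ are broken. Equations (\ref{parts}) and (\ref{load}) then give
\[
f\le a-\int_b^a\frac{s\,ds}{1-\min\{s,\sigma_1\}}+O(\epsilon)\le h(\sigma_1)+1-2\sigma_1+O(\epsilon).
\]
As $\sigma_1$ can be taken arbitrarily close to $1/2$, any fixed level $f>f_c$ is not reached for large $L$.

{\it Counting the bursts.} Run the bundle with $\theta_0$ replaced by $1$. It agrees with the true bundle until the load of fiber $0$ reaches the true $\theta_0$, which is independent of the modified run. Fiber $0$ is a seed exactly when this happens during a raise, and during raises $d\ell(0)=df$. By translation invariance,
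\[
\frac{\langle\mathcal N(\Delta)\rangle}N=\frac1{1-b}\int_b^1Q_L(f,\Delta)\,df .
\]
Here $Q_L$ is the probability that the modified bundle passes level $f$ with fiber $0$ intact, and that breaking this fiber then causes a non-fatal burst of size $\Delta$. We have shown that $Q_L\to\Bo_{m(\sigma)}(\Delta)$ for $f=h(\sigma)<f_c$, and that $\sum_\Delta Q_L\to0$ for $f>f_c$. For $f<f_c$ we also have $\sum_\Delta Q_L\to1$, since the Borel law sums to one. Dominated convergence and $df=(1-m)\,d\sigma$ prove both assertions. \hfill$\square$
\medskip

For short range interaction the bursts behave very differently.

\medskip\noindent{\bf Theorem 3.} {\it Let $\gamma>d$ and $0<b\le1/2$, and let $\nu$ be as in Theorem 1.

{\rm(a)} For all $L$ and $\Delta$,
\begin{equation}\label{upper}
D_L(\Delta)\le\frac{80\,e^{-\nu\Delta}}{1-e^{-\nu}} .
\end{equation}

{\rm(b)} As $L\to\infty$, the number $k$ of non-fatal bursts converges to the geometric law $\omega(1-\omega)^k$, $k\ge0$. Their sizes become independent with the common law
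\[
D(\Delta)=\frac{q(\Delta)}{1-\omega}=\lim_{L\to\infty}D_L(\Delta).
\]
The variable $N(\sigma_c-b)$ converges in law to an exponential variable of mean $(1-b)/\omega$.

{\rm(c)} There is a finite $\nu'=\nu'(d,\gamma,b)$ with $D(\Delta)\ge e^{-\nu'\Delta}$ for all $\Delta$.

{\rm(d)} As $\gamma\downarrow d$, $\omega\to0$ and $D(\Delta)\to\Bo_{m(b)}(\Delta)$ for every $\Delta$.}
\medskip

Since $\nu$ increases with $b$, the bound (\ref{upper}) is uniform in $L$ and in $b\in[b_0,1/2]$ for any $b_0>0$. No approach to a positive critical cutoff, even one that depends on $L$, can therefore produce a power law tail.

{\it Proof.} (a) We have $\mathcal N(\Delta)\le(n_c/\Delta)\mathbf 1_{n_c\ge\Delta}$. Equation (\ref{tail}) then gives $\langle\mathcal N(\Delta)\rangle\le e^{-\nu\Delta}/(1-e^{-\nu})$. It remains to bound the normalization from below. With probability at least $1/5$ the first seed breaks at a level $f\le3/5$. Since $Z\ge2$, the probabilities (\ref{hazard}) are then at most $3/4$ each and sum to at most $3/2$. Using $1-x\ge4^{-4x/3}$ on $[0,3/4]$, no further fiber breaks with probability at least $1/16$. Hence $\langle\mathcal N(1)\rangle\ge1/80$.

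(b) Fix $M$. The {\it record} of a burst lists the sets that are overloaded after each of its first $M$ steps, in coordinates relative to the seed. A record is {\it short} if one of these sets is empty, so that the burst has stopped. On $\mathbb Z^d$ there are countably many records $\mathcal R$. Their probabilities $\pi(\mathcal R)$ sum to one, and the records that are not short have total probability at least $\omega>0$.

Put $\tau=N(f-b)/(1-b)$. Prescribe short records $\mathcal R_1,\dots,\mathcal R_k$, a record $\mathcal R_{k+1}$ that is not short, levels $\tau_1<\dots<\tau_{k+1}$, and seeds at mutual distances at least $\sqrt L$. These data determine all loads. They occur exactly when the seed thresholds take prescribed values and every other threshold lies in a prescribed interval. Their probability density is therefore a product over fibers.

Each seed contributes $d\tau_i/N$, and there are $N^{k+1}[1-o(1)]$ choices of the seeds. Consider a fiber at a fixed displacement from seed $i$. The raises and the load from other bursts tend to zero, and the $Z_x$ converge. Its factor thus tends to the corresponding factor of $\pi(\mathcal R_i)$. A fiber farther than a large distance $r$ from all seeds contributes $1-[\ell(y)-b]/(1-b)$. The subtracted terms are uniformly small, and they sum to $\tau_{k+1}+O(r^{-\alpha})+o(1)$. Let $L\to\infty$ and then $r\to\infty$. The density of records and levels, summed over the seeds, has lower limit at least
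\[
e^{-\tau_{k+1}}\prod_{i=1}^{k+1}\pi(\mathcal R_i).
\]
This is the density of a Poisson process of unit rate with independent marks, stopped at the first mark that is not short. Its total mass is one, so the convergence holds in total variation.

By Theorem 1, the first burst that is not short is non-fatal with probability at most $e^{-\nu M}$. The corresponding error in the limiting process is at most $e^{-\nu M}/\omega$. Letting $M\to\infty$, the bursts form a Poisson process of unit rate in $\tau$. Each is independently fatal with probability $\omega$, or of size $\Delta$ with probability $q(\Delta)$. This gives the law of $k$ and of the sizes, and the fatal $\tau$ is exponential with mean $1/\omega$. At the fatal level $0\le f-\sigma_c\le n_c(f-b)/N$, which gives the law of $\sigma_c$. All burst counts are bounded by $n_c$, so Eq.~(\ref{tail}) makes their means converge as well. That $\omega<1$ follows from part (c) below.

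(c) On $\mathbb Z^d$ we have $Z>2$. Consider the history in which $\Delta$ fibers on a coordinate axis, at a large fixed spacing $r$, break one after another and nothing else breaks. Since $\gamma>1$, we can choose $r$, independently of $\Delta$, so that every $Z_x\ge2$. By induction along the chain, a large $r$ also ensures that every breaking load is at most $0.55$, and that every fiber off the chain receives a total increment $w_y\le0.3$.

Each chain fiber after the first needs its threshold in an interval of length at least $br^{-\gamma}/Z$. Load conservation gives $\sum_yw_y=b\Delta$. As $1-x\ge e^{-2x}$ on $[0,0.6]$, all other fibers survive with probability $\prod_y[1-w_y/(1-b)]\ge e^{-2\Delta}$. Hence
\[
D(\Delta)\ge q(\Delta)\ge(br^{-\gamma}/Z)^{\Delta-1}e^{-2\Delta}.
\]

(d) As $\gamma\downarrow d$ we have $Z\to\infty$, so Lemma 2 gives $q(\Delta)\to\Bo_{m(b)}(\Delta)$. Since $m(b)\le1$, the limit sums to one, and $\omega\to0$. \hfill$\square$
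\medskip

Part (d) shows how an exponent $3/2$ can be observed when $\gamma>d$. At $b=1/2$ the distribution $D$ is as close as we wish to $\Bo_1$ on any prescribed window of sizes, provided $\gamma$ is close enough to $d$. Its tail is nevertheless exponential. Our value of $\nu$ is extremely small and does not locate the onset of that tail. The theorems therefore do not conflict with the finite-window data of Ref.~\cite{rkh}, but they exclude reading those data as an asymptotic law for $\gamma>2$.

This matters for forecasting. When $\gamma>d$ and $b>0$, the bursts of a large bundle are independent and identically distributed. Those already recorded carry no information on how many remain before collapse. Three cases are not treated here: zero cutoff with $\gamma>d$, the strict nearest neighbor rule $\gamma=\infty$, and update orders other than the parallel one.

In summary, the crossover of the burst size distribution to the exponent $3/2$ holds in large bundles exactly when the load transfer function is not summable. For $\gamma\le d$ the full mean field distribution is recovered, with critical cutoff $1/2$. For $\gamma>d$ the critical cutoff is zero: at any positive cutoff the bundle collapses after a geometric number of bursts, whose size distribution lies between two exponentials.

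\end{document}
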